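# Entanglement at all times and all temperatures in the two site Bose-Hubbard model with non-linear damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two site Bose-Hubbard model with a non-linear damping that removes one boson from each site, using no mean field approximation. Without hopping, a thermal state stays separable. With any non-zero hopping, every thermal state other than the vacuum is entangled and distillable at every time $t>0$, for all values of the interactions and the damping rate. When both sites are at positive temperature, the negativity sets in as $\exp(-t^{-1+o(1)})$. For identical sites we also compute the long time negativity and purity in closed form. This negativity increases with the temperature and tends to $(\sqrt2-1)/8$.

## I. Introduction

Losses occur in every experiment with cold atoms, and they usually wash out quantum correlations. Two-body losses can act differently. They block tunnelling through the Zeno effect [2], and they can drive a hot Fermi gas into an entangled state [3]. For bosons, Chaitanya, Ghosh and Srinivasan [1] asked whether such a loss entangles a thermal state of the two site Bose-Hubbard model. The master equation is ($\hbar=1$)

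$$
\partial_t\rho=-i[H,\rho]+\kappa\Big(ab\,\rho\,a^\dagger b^\dagger-\tfrac12\{n_an_b,\rho\}\Big),\tag{1}
$$

where $n_a=a^\dagger a$, $n_b=b^\dagger b$ and $\kappa>0$. They dropped the hopping and the on-site interactions, and applied thermo field dynamics with a Hartree-Fock approximation. They obtained a squeezed thermal state whose entanglement grows at short times. Long times were left open.

The populations for pure pair loss were found in ref [4]. Master equations without gain can be solved sector by sector [5], and a bosonic Liouvillian with two-body loss was recently diagonalized exactly [6]. The closest studies of entanglement are refs [7–9]. Ref [7] treats the loss in eq (1) with a coherent drive and finds an entangled steady state numerically. Ref [8] produces entanglement from coherent inputs by an engineered non-linear absorption. Ref [9] treats coupled oscillators with local two-quantum damping and coherent inputs, and obtains the asymptotic negativity from parity conservation. To our knowledge, whether the solution of eq (1) is entangled at a given finite time has remained undecided for thermal inputs.

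Here we decide this question for all times, temperatures and couplings.

1. Without hopping the thermal state never becomes entangled. The entanglement found in ref [1] is therefore an artefact of the approximation.
2. With hopping it is entangled at every $t>0$, with no delay and no sudden death. The same holds for a wide class of non-thermal inputs.
3. At short times the negativity lies between $e^{-C\ln(1/t)/t}$ and $e^{-c/t}$.
4. For identical sites the entanglement survives as $t\to\infty$, with an explicit value.

The second statement is the main result. It has no analogue in finite dimensions, where a product state of full rank has a separable neighbourhood [10] and entanglement appears only after a delay. We prove it by examining the states in which one site holds many bosons, where the damping is strong however small $\kappa$ is.

Section II sets up the model. Section III gives the solution, and section III-A its form at large occupation. Entanglement is treated in section IV and decoherence in section V. Section VI concludes, and the detailed estimates are in the appendices.

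## II. Two site Bose-Hubbard Model

We keep all the terms of the Hamiltonian,

$$
H=\omega_an_a+\omega_bn_b+\frac{U_a}{2}a^{\dagger2}a^2+\frac{U_b}{2}b^{\dagger2}b^2+Un_an_b-J(a^\dagger b+b^\dagger a).\tag{2}
$$

The coefficients are arbitrary real numbers, so the two site model of ref [1] is included. We write $p_{m,n}=\langle m,n|\rho|m,n\rangle$ for the populations. The thermal state with mean occupations $\bar n_a,\bar n_b$ is

$$
\tau=(1-x_a)(1-x_b)\,x_a^{n_a}x_b^{n_b},\qquad x_{a,b}=\frac{\bar n_{a,b}}{1+\bar n_{a,b}}.\tag{3}
$$

Eq (1) never raises the particle number. If the initial state is truncated to a bounded particle number, eq (1) is thus a finite dimensional Lindblad equation. The evolution contracts the trace norm, so the truncated solutions converge as the truncation is removed, uniformly in $t$. Their limit is the solution $\rho(t)$.

Let $\rho_N$ be the block of $\rho$ with $N$ particles. These blocks obey the closed equations

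$$
\dot\rho_N=-i(H_e\rho_N-\rho_NH_e^\dagger)+\kappa\,ab\,\rho_{N+2}\,a^\dagger b^\dagger,\qquad H_e=H-\frac{i\kappa}{2}n_an_b.\tag{4}
$$

For the thermal input, $\rho(t)=\bigoplus_N\rho_N(t)$ at all times.

## III. Solution of Master Equation

Put $V(s)=e^{-iH_es}$. Expanding in the number $j$ of lost pairs [11] gives

$$
\rho(t)=\sum_{j\ge0}\kappa^j\int ds\;K_s\,\rho(0)\,K_s^\dagger,\qquad K_s=V(s_0)\,ab\,V(s_1)\cdots ab\,V(s_j).\tag{5}
$$

The integral runs over $s_i\ge0$ with $s_0+\dots+s_j=t$.

For $J=0$, each $K_s$ maps a Fock state to a multiple of a Fock state. Hence $K_s\tau K_s^\dagger$ is diagonal, with entries

$$
q_{m,n}=\tau_{m+j,n+j}\,\frac{(m+j)!\,(n+j)!}{m!\,n!}\,\exp\Big[-\kappa\sum_{i=0}^js_i(m+i)(n+i)\Big],\tag{6}
$$

where $\tau_{m,n}=\langle m,n|\tau|m,n\rangle$. So *for $J=0$ the thermal state remains a mixture of the product states $|m,n\rangle$, and is separable at all times.*

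For any $J$, the block form of $\rho(t)$ gives $\langle ab\rangle=\langle a^2\rangle=\langle b^2\rangle=0$. The mean field $\langle ab\rangle$ that produces the squeezing in ref [1] therefore vanishes identically. Moreover, the covariance matrix is always that of a classical Gaussian state. Simon's criterion [12] cannot detect the entanglement found below.

### A. Large Occupation Analysis

From now on $J\neq0$. We allow any initial state for which there are constants $\eta,z\in(0,1)$ and $c_0,C_0>0$, and a positive sequence $w_m$ with $\eta\le w_{m+1}/w_m\le1$, such that

$$
p_{m,n}(0)\le C_0\,w_mz^n\ \ \text{for all }m,n,\qquad \sum_{n\ge0}p_{m+n,n}(0)\ge c_0w_m\ \ \text{for all large }m.\tag{7}
$$

No condition is placed on the coherences. A thermal state with $\bar n_a>0$ satisfies eq (7) with $w_m=x_a^m$. So does the product of such a thermal state of site $a$ with any state of site $b$ whose populations decay exponentially, such as a Fock or coherent state. The roles of the two sites can be exchanged.

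When site $a$ holds $N\gg1$ bosons, site $b$ is damped at a rate of about $\kappa N$ and driven with an amplitude of about $J\sqrt N$. One expects it to follow site $a$ adiabatically, as in the usual Zeno argument [2,7,8]. We need a rigorous form of this statement with a precise error. Define the coherence

$$
G_N=\langle N-1,1|\rho(t)|N,0\rangle .
$$

Appendices A and B prove the following.

*Assume eq (7) and fix $T>0$. There are positive constants $A,c,C,N_0$ such that, for $N\ge N_0$ and $A\ln N/N\le t\le T$,*

$$
c\,w_N\le p_{N,0}\le C\,w_N,\qquad c\,\frac{w_N}{N}\le p_{N-1,1}\le C\,\frac{w_N}{N},\tag{8}
$$

$$
|G_N|^2\ge\Big(1-\frac{C}{N^2}\Big)\,p_{N,0}\;p_{N-1,1}.\tag{9}
$$

Eq (9) says that the state restricted to $|N,0\rangle$ and $|N-1,1\rangle$ is almost pure. The next section needs this error to be much smaller than $1/N$.

Throughout, $c$, $C$ and the constants in $O(\cdot)$ may change from line to line. They may depend on the model, on $T$, on the data in eq (7) and on fixed indices $k,l$. They never depend on $N$, $M$, $t$ or the truncation.

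## IV. Entanglement

The partial transpose is defined by $\langle m,n|\rho^\Gamma|m',n'\rangle=\langle m,n'|\rho|m',n\rangle$. A separable state has $\rho^\Gamma\ge0$ [13]. The negativity is $\mathcal N=(\|\rho^\Gamma\|_1-1)/2$, and the logarithmic negativity is $E_N=\log_2(1+2\mathcal N)$ [14].

We project locally on two neighbouring Fock levels, a device used for a qubit and a thermal field in ref [15]. On the span of $|N-1,0\rangle$ and $|N,1\rangle$, the partial transpose is

$$
\Xi_N=\begin{pmatrix}p_{N-1,0}&G_N\\ G_N^*&p_{N,1}\end{pmatrix}.
$$

Put $r_N=p_{N,1}/p_{N,0}$. Then eq (9) gives

$$
\det\Xi_N\le p_{N-1,0}\;p_{N,0}\Big[r_N-\Big(1-\frac{C}{N^2}\Big)r_{N-1}\Big].\tag{10}
$$

A positive partial transpose would thus force $r_N$ to be almost non-decreasing, whereas eq (8) makes it tend to zero. We now make this conflict quantitative.

Fix $t\in(0,T]$ and take a large integer $M$ with $A\ln M/M\le t$. By eq (8), $c_1/N\le r_N\le C_1/N$ for all $N\ge M$, with constants $c_1,C_1>0$. Fix an integer $R\ge2C_1/c_1$. Then $r_{RM}\le r_M/2$. Hence at least one $N$ with $M<N\le RM$ satisfies

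$$
r_N\le2^{-1/(RM)}\,r_{N-1}\le\Big(1-\frac1{2RM}\Big)r_{N-1}.
$$

For large $M$, the bracket in eq (10) is then at most $-r_{N-1}/(4RM)$. Using eq (8) once more,

$$
\det\Xi_N\le-c\,w_N^2/N^2,\qquad \|\Xi_N\|\le Cw_N .
$$

So $\Xi_N$ has an eigenvalue below $-cw_N/N^2$, and

$$
\mathcal N(t)\ge c\,\frac{w_{RM}}{M^2}>0.\tag{11}
$$

Projecting site $a$ on the levels $N-1,N$ and site $b$ on the levels $0,1$ leaves an entangled two-qubit state. Every such state is distillable [16]. Since $T$ was arbitrary, we have proved the main result.

*Let $\kappa>0$ and $J\ne0$, and let the other parameters be arbitrary. If the initial state satisfies eq (7), then $\rho(t)$ has a negative partial transpose and is distillable for every $t>0$. In particular, a thermal state other than the vacuum is entangled at a given time $t>0$ if and only if $J\neq0$.*

At equal temperatures the damping is as essential as the hopping. If $x_a=x_b$ and $\kappa=0$, then $\tau$ commutes with $H$ and never changes. Some condition on the input is also needed, since the equal mixture of $|1,0\rangle$ and $|0,1\rangle$ is stationary and separable.

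Next we determine how fast the entanglement appears. For small $t$ we may take $T=1$ and $M=\lceil2At^{-1}\ln(1/t)\rceil$ in eq (11), with $w_m=x_a^m$. This gives a lower bound on the negativity. Appendix C gives an upper bound. Together they show the following.

*For a thermal state with $\bar n_a,\bar n_b>0$ and for $J\ne0$, there are $c,C>0$ such that for all small $t>0$*

$$
\exp\Big(-\frac{C\ln(1/t)}{t}\Big)\le\mathcal N(t)\le\exp\Big(-\frac ct\Big).\tag{12}
$$

The entanglement is present at once, but it is smaller than every power of $t$. No finite order of a short time expansion can reveal it.

## V. Decoherence

We now follow the thermal state to long times for identical sites, that is, $\omega_a=\omega_b$ and $U_a=U_b$, with $J\ne0$. Appendix D shows that all the probability flows into the span of four dark states,

$$
|0,0\rangle,\qquad|\pm\rangle=\frac{|1,0\rangle\pm|0,1\rangle}{\sqrt2},\qquad|D\rangle=\frac{|2,0\rangle-|0,2\rangle}{\sqrt2}.\tag{13}
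$$

Their weights follow from conservation laws, a method used in refs [9,17]. The parity $\Pi=(-1)^{n_a+n_b}$ and the exchange $\Sigma$ of the two sites commute with both $H$ and $ab$. So the expectations of $\Pi$, $\Sigma$ and $\Pi\Sigma$ are conserved. For the thermal state they are

$$
\langle\Pi\rangle=\frac1{(1+2\bar n_a)(1+2\bar n_b)},\qquad\langle\Sigma\rangle=\langle\Pi\Sigma\rangle=\sum_n\tau_{n,n}=\frac1{1+\bar n_a+\bar n_b}.
$$

The four states in eq (13) have $(\Pi,\Sigma)=(+,+)$, $(-,\pm)$ and $(+,-)$ respectively. Their limiting weights are therefore

$$
W_0=\frac{1+\langle\Pi\rangle+2\langle\Sigma\rangle}{4},\qquad W_\pm=\frac{1-\langle\Pi\rangle}{4},\qquad W_D=\frac{1+\langle\Pi\rangle-2\langle\Sigma\rangle}{4}.\tag{14}
$$

Since $\langle\Sigma\rangle^2\le\langle\Pi\rangle$, we have $W_D>0$ for every thermal state except the vacuum.

The only coherence that can survive is $h(t)=\langle+|\rho|-\rangle$, and it has the form $h_\infty e^{2iJt}+o(1)$ (appendix D). In the limit, the partial transpose is diagonal and non-negative except on the span of $|0,0\rangle,|1,1\rangle,|2,2\rangle$. There it equals

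$$
\begin{pmatrix}W_0&u&-W_D/2\\u^*&0&0\\-W_D/2&0&0\end{pmatrix},\qquad|u|=|\mathrm{Im}(h_\infty e^{2iJt})| .
$$

This matrix has the single negative eigenvalue $\frac12\big(W_0-\sqrt{W_0^2+W_D^2+4|u|^2}\big)$. As $u$ vanishes periodically,

$$
\liminf_{t\to\infty}\mathcal N(t)=\frac12\Big(\sqrt{W_0^2+W_D^2}-W_0\Big).\tag{15}
$$

Together with eq (11), this bounds $\mathcal N(t)$ away from zero on every half line $t\ge t_0>0$.

At equal temperatures, $\rho(t)$ commutes with $\Sigma$. Then $h=0$ and the state converges. Put $\nu=1/(1+2\bar n)$, so that $W_0=(1+\nu)^2/4$, $W_D=(1-\nu)^2/4$ and $W_\pm=(1-\nu^2)/4$. We obtain

$$
\mathcal N(\infty)=\frac{\sqrt{(1+\nu)^4+(1-\nu)^4}-(1+\nu)^2}{8},\qquad\mathrm{Tr}\,\rho^2(\infty)=\frac{(1+\nu^2)^2}{4}.\tag{16}
$$

These values do not depend on $\kappa$, $J$ or the interactions. Heating lowers $W_0$ and raises $W_D$, so the negativity increases with the temperature. As $\bar n\to\infty$,

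$$
\mathcal N(\infty)\to\frac{\sqrt2-1}{8},\qquad E_N(\infty)\to\log_2\frac{3+\sqrt2}{4}\approx0.14 .
$$

The initial purity is $\nu^2$. The final purity is larger than this, and it never falls below $1/4$. The damping thus purifies a thermal state in the long run.

## VI. Conclusion

We have determined, without approximation, when non-linear damping entangles a thermal state of the two site Bose-Hubbard model. Without hopping it never does. With hopping it does so at every positive time, for all temperatures and interactions. At early times the entanglement is carried by the high occupation tail and is extremely small. For identical sites it ends up in the two particle dark state, where it stays finite even at infinite temperature.

Two questions remain. The bounds in eq (12) differ by a logarithm in the exponent. Our proofs also do not cover additional one-body loss or heating.

## VII. Appendix

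### Appendix A: Bounds on the Populations

In appendices A and B we work with a truncated initial state, so all sums are finite. Eqs (8) and (9) involve only three matrix elements and have constants independent of the truncation. They therefore pass to the limit.

For $m,n\ge0$, call the pair $u=(m+1,n)$, $v=(m,n+1)$ a link. For a real function $F(m,n)$, eq (1) and $|\langle u|\rho|v\rangle|^2\le p_up_v$ give

$$
\frac d{dt}\sum Fp=-\kappa\sum_{m,n}mn\,[F(m,n)-F(m-1,n-1)]\,p_{m,n}+I,\tag{A1}
$$

$$
|I|\le2|J|\sum_{\rm links}\sqrt{(m+1)(n+1)}\;|F(u)-F(v)|\sqrt{p_up_v}.
$$

Choose $\zeta\in(1,1/z)$, and then $\mu$ with $e^\mu\ge\zeta$ and $e^{-\mu/2}\le\eta/2$. Put $\delta=\kappa(1-1/\zeta)$. For an integer $M\ge1$ define

$$
f(m,n)=e^{-\mu|m-n-M|}\zeta^n,\qquad\pi_{m,n}=f(m,n)\,p_{m,n},
$$

$$
S_k=\sum_{m\ge0,\;n\ge k}\pi_{m,n},\qquad D_k=\sum_{m\ge0,\;n\ge k}mn\,\pi_{m,n},\qquad S_{-1}=S_0 .
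$$

Since $w_m\le\eta^{-|m-n-M|}w_{M+n}\le\eta^{-|m-n-M|}w_M$, eq (7) gives $S_0(0)\le Cw_M$.

Apply eq (A1) to $F=f\,\mathbf 1_{n\ge k}$. As $F(m-1,n-1)\le F(m,n)/\zeta$, the first term is at most $-\delta D_k$. Only links with $n+1\ge k$ contribute to $I$. The values of $f$ at the two ends of a link differ by a bounded factor, so each link contributes at most $C\sqrt{(m+1)(n+1)\pi_u\pi_v}$. There are three cases.

- If $m\ge1$, then $m+1\le2m$, and the contribution is at most $\frac\delta4m(n+1)\pi_v+C\pi_u$.
- If $m=0$ and $n>k$, then $n+1\le2n$, and it is at most $\frac\delta4n\,\pi_u+C\pi_v$.
- If $m=0$ and $n\le k$, it is at most $C(\pi_u+\pi_v)$.

Summing over the links,

$$
\dot S_k\le-\frac\delta2D_k+CS_{k-1}.\tag{A2}
$$

For $k=0$ this gives $S_0(t)\le Cw_M$ on $[0,T]$.

Now let $k\ge1$. For $m<M/2$ we have $f(m,n)\le e^{-\mu M/2}\le C2^{-M}w_M$. The remaining terms of $S_k$ have $mn\ge M/2$. Hence $D_k\ge\frac M2(S_k-C2^{-M}w_M)$, and

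$$
\dot S_k\le-\frac{\delta M}{4}S_k+CS_{k-1}+CM2^{-M}w_M .
$$

Integrating, and using induction on $k$, we get

$$
S_k(t)\le Cw_M\big(M^{-k}+e^{-\delta Mt/4}\big),\qquad0\le t\le T.\tag{A3}
$$

Put $t_N=16\ln N/(\delta N)$. Take $M=N-2k$, for which $p_{N-k,k}\le S_k$ and $w_M\le Cw_N$. For large $N$ this yields

$$
p_{N-k,k}(t)\le Cw_NN^{-k},\qquad k\le3,\quad t_N\le t\le T.\tag{A4}
$$

We also need a lower bound just after the initial transient. Let $Q_N=\sum_np_{N+n,n}$. We assume that the truncation is high enough, given $N$, that $Q_N(0)\ge c_0w_N/2$. Apply eq (A1) to $F=\mathbf 1_{m-n=N}$. The loss term vanishes, and only links with $m-n=N\pm1$ contribute. With $M=N$, both ends of such a link have population at most $e^{2\mu}\zeta^{-n}S_0$. Therefore

$$
|\dot Q_N|\le Cw_N\sum_n\sqrt{(N+n+2)(n+1)}\;\zeta^{-n}\le C\sqrt N\,w_N .
$$

Up to time $5t_N$, the change in $Q_N$ is thus $O(w_N\ln N/\sqrt N)$. Also, $Q_N-p_{N,0}\le S_1\le Cw_N/N$ at that time, by eq (A3). So for large $N$,

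$$
p_{N,0}(5t_N)\ge c_0w_N/4.\tag{A5}
$$

### Appendix B: Computation of the Coherence $G_N$

Introduce the rescaled bras and matrix elements

$$
\langle k|_N=N^{k/2}w_N^{-1/2}\langle N-k,k|,\qquad\sigma_N^{kl}=\langle k|_N\,\rho\,|l\rangle_N .
$$

By eq (A4) and positivity, $\sigma_N^{kl}=O(1)$ for $k,l\le3$ and $t\ge t_N$. Since $t_{N+2}\le t_N$, every estimate below also holds for the sector $N+2$ on the same time interval. We drop the index $N$ where possible. Put

$$
\gamma=\frac\kappa2+i(U-U_a),\qquad g=\frac{iJ}{\gamma}\neq0,\qquad E=\langle N,0|H|N,0\rangle .
$$

The diagonal entry of $i(H_e-E)$ at $|N-k,k\rangle$ is $kN\gamma+O(1)$. The hopping connects this state to $|N-k+1,k-1\rangle$ with amplitude $-J\sqrt{k(N-k+1)}$. Hence

$$
-i\langle k|(H_e-E)=N\big(-k\gamma\langle k|+iJ\sqrt k\,\langle k-1|\big)+\langle\xi_k|.\tag{B1}
$$

Here $\langle\xi_k|$ is a combination of $\langle k-1|$, $\langle k|$ and $\langle k+1|$ with bounded coefficients, and $\langle\xi_0|=iJ\langle1|$ exactly. For the loss,

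$$
\langle k|_N\,ab=y_N\sqrt{k+1}\,\big(1+O(1/N)\big)\langle k+1|_{N+2},\qquad y_N=\sqrt{w_{N+2}/w_N}\le1.\tag{B2}
$$

Inserting these in eq (4) gives, for $k,l\le2$ and $t\ge t_N$,

$$
\dot\sigma^{kl}=-N(k\gamma+l\gamma^*)\sigma^{kl}+iJN\big(\sqrt k\,\sigma^{k-1,l}-\sqrt l\,\sigma^{k,l-1}\big)+O(1).\tag{B3}
$$

Let $\alpha_k=g^k/\sqrt{k!}$. The terms of order $N$ in eq (B3) vanish on the matrix $\alpha_k\alpha_l^*$, and $\dot\sigma^{00}=O(1)$. So the differences $\sigma^{kl}-\alpha_k\alpha_l^*\sigma^{00}$ also satisfy eq (B3), and the difference for $k=l=0$ is zero.

For $k+l\ge1$ the decay rate in eq (B3) is at least $\kappa N/2$, and $e^{-\kappa Nt_N/2}\le N^{-8}$. By induction on $k+l$, each difference is $O(1/N)$ for $t\ge(1+k+l)t_N$. Thus

$$
\sigma^{kl}=\alpha_k\alpha_l^*\,\sigma^{00}+O(1/N),\qquad k,l\le2,\quad5t_N\le t\le T.\tag{B4}
$$

The gain from the sector $N+2$ is non-negative, so on the same interval

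$$
\dot\sigma^{00}\ge iJ(\sigma^{10}-\sigma^{01})=-\kappa|g|^2\sigma^{00}+O(1/N).
$$

With eq (A5), this gives $\sigma^{00}\ge c$ on $[5t_N,T]$ for large $N$. By eq (B4), also $\sigma^{11}\ge c$. Together with eq (A4), this proves eq (8).

Eq (B4) alone would give an error of order $1/N$ in eq (9), which is not enough. To improve it, put

$$
\langle\chi|=\langle1|-g\langle0|,\qquad\mathcal V=\langle\chi|\rho|\chi\rangle\ge0 .
$$

By eq (B1), $-i\langle\chi|(H_e-E)=-N\gamma\langle\chi|+\langle\xi|$, where $\langle\xi|=\langle\xi_1|-g\langle\xi_0|$. Hence

$$
\dot{\mathcal V}=-\kappa N\mathcal V+2\,\mathrm{Re}\langle\xi|\rho|\chi\rangle+\kappa\langle\chi|ab\,\rho\,a^\dagger b^\dagger|\chi\rangle.\tag{B5}
$$

Since $\langle\xi|\rho|\xi\rangle=O(1)$, the Cauchy-Schwarz inequality bounds the second term by

$$
C\sqrt{\mathcal V}\le\frac{\kappa N}2\mathcal V+\frac CN .
$$

By eqs (B2) and (B4), the last term of eq (B5) equals

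$$
\kappa\,y_N^2\,\big|\sqrt2\,\alpha_2-g\alpha_1\big|^2\sigma_{N+2}^{00}+O(1/N).
$$

Its leading part vanishes, because $\sqrt2\,\alpha_2=g^2=g\alpha_1$. Therefore $\dot{\mathcal V}\le-\kappa N\mathcal V/2+C/N$ on $[5t_N,T]$. As $\mathcal V(5t_N)=O(1)$, we get $\mathcal V\le C/N^2$ on $[6t_N,T]$. Finally,

$$
\sigma^{00}\sigma^{11}-|\sigma^{10}|^2=\sigma^{00}\mathcal V-|\langle\chi|\rho|0\rangle|^2\le\frac{C}{N^2}\,\sigma^{00}\sigma^{11},
$$

where we used $\sigma^{11}\ge c$. This is eq (9), with $A=96/\delta$.

### Appendix C: Upper Bound on the Negativity

Let $x_a,x_b>0$ and put $\Lambda=\max(x_a/x_b,\,x_b/x_a)^{1/2}$. Choose $\epsilon>0$ so small that

$$
4|J|\Lambda\epsilon\,e^{2\kappa\epsilon}\le\frac1{20},\qquad e^{\kappa\epsilon/2}\le\frac54 .
$$

Put $L=\lfloor\epsilon/t\rfloor$, and let $P$ project on the box $m,n\le L$. We first show that $PK_s\tau K_s^\dagger P$ has a positive partial transpose whenever $j\le L$.

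The entries of $K_s\tau K_s^\dagger$ are the inner products of the vectors $\psi_{m,n}=\tau^{1/2}K_s^\dagger|m,n\rangle$. Expand these in a Dyson series in $J$, and let $\psi^{(\ell)}_{m,n}$ be the term with $\ell$ hops. Then $\|\psi^{(0)}_{m,n}\|^2=q_{m,n}$, given by eq (6). For $m,n,j\le L$, every intermediate state has at most $4L$ particles. We compare a path with $\ell$ hops to the path with none.

- The integration over the hopping times has volume $t^\ell/\ell!$.
- Each hop shifts $n_an_b$ by at most $4L$. So the damping factor is larger by at most $e^{2\kappa tL\ell}$.
- The factor from $\tau^{1/2}$ is larger by at most $\Lambda^\ell$.
- What remains is $|J|^\ell$ times a word in $X=a^\dagger b+b^\dagger a$ and $B=a^\dagger b^\dagger$. The matrices $X$, $B$ and $XB-BX=a^{\dagger2}+b^{\dagger2}$ have non-negative entries. So the word is bounded entrywise by $X^\ell B^j$, and $\|X^\ell B^j|m,n\rangle\|\le(4L)^\ell\|B^j|m,n\rangle\|$.

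By the choice of $\epsilon$, these bounds combine to

$$
\|\psi^{(\ell)}_{m,n}\|\le\sqrt{q_{m,n}}\;\frac{20^{-\ell}}{\ell!}.\tag{C1}
$$

In particular, $\|\psi_{m,n}\|^2\ge(2-e^{1/20})^2q_{m,n}\ge\frac45q_{m,n}$.

The partial transpose connects $(m,n)$ only to the points $(m+d,n+d)$. For $d\ge1$ the entry is $\langle\psi_{m,n+d}|\psi_{m+d,n}\rangle$, and only terms with at least $d$ hops in total contribute to it. By eq (C1), its modulus is at most

$$
e^{1/10}\,10^{-d}\sqrt{q_{m,n+d}\,q_{m+d,n}} .
$$

By eq (6), $q_{m,n}$ is $e^{-\kappa tmn}$ times a function of $m$ times a function of $n$. Hence

$$
q_{m,n+d}\,q_{m+d,n}=e^{\kappa td^2}\,q_{m,n}\,q_{m+d,n+d},
$$

and $e^{\kappa td^2/2}\le(5/4)^d$ for $d\le L$.

Now divide each row and each column of the partial transpose by the corresponding $\sqrt{q_{m,n}}$. The diagonal entries become at least $4/5$. The moduli of the other entries in a row sum to at most $2e^{1/10}\sum_{d\ge1}8^{-d}<1/3$. The matrix is diagonally dominant, and hence positive.

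Let $\rho'$ be the sum in eq (5) restricted to $j\le L$ and compressed by $P$. We have shown that $\rho'^{\,\Gamma}\ge0$, so $\mathcal N(t)\le\|(\rho-\rho')^\Gamma\|_1$.

The blocks $\tau_N$ of the initial state with $N\le L$ contribute nothing to $\rho-\rho'$. A block with $N>L$ contributes an operator of trace norm at most $2\,\mathrm{Tr}\,\tau_N$, supported on $n_b\le N$. Transposing a factor of dimension $N+1$ raises the trace norm by at most a factor $N+1$. With $x=\max(x_a,x_b)$ we have $\mathrm{Tr}\,\tau_N\le(N+1)x^N$, and so

$$
\mathcal N(t)\le2\sum_{N>L}(N+1)^2x^N\le e^{-c/t}
$$

for small $t$. This is the upper bound in eq (12).

### Appendix D: The Long Time Limit

The eigenvalues of $H_e$ have non-positive imaginary part. An eigenvector with a real eigenvalue has $\langle n_an_b\rangle=0$. In the sector $N\ge2$ it is therefore of the form $\beta|N,0\rangle+\beta'|0,N\rangle$.

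The hopping maps this vector to $-J\sqrt N\,(\beta|N-1,1\rangle+\beta'|1,N-1\rangle)$, which has to vanish. For $N\ge3$ this forces $\beta=\beta'=0$. For $N=2$ it leaves only $|D\rangle$, which is an eigenvector when the sites are identical.

The span of the states in eq (13) is invariant under $H$ and is annihilated by $ab$. Its orthogonal complement is thus invariant under $H_e$. On this complement, $V(t)$ decays exponentially in each sector.

For a truncated state, use eq (4) and induction downwards in $N$. The part of $\rho_N$ in the complement obeys a stable linear equation whose source tends to zero, so it tends to zero as well. The truncation error is uniform in $t$, and the same conclusion follows for the full state.

In the sector $N=1$, the states $|\pm\rangle$ have energies $\omega_a\mp J$. The source $\kappa\,ab\rho_3a^\dagger b^\dagger$ is positive, and its trace has time integral at most one. Hence $e^{-2iJt}h(t)$ converges to a limit $h_\infty$.

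It remains to pass to the limit in the negativity. Since particles are only lost,

$$
\|\rho_N(t)^\Gamma\|_1\le(N+1)\sum_{N'\ge N}\mathrm{Tr}\,\tau_{N'} .
$$

The right side is summable in $N$ and independent of $t$. By dominated convergence, $\mathcal N(t)$ differs by $o(1)$ from the negativity of the limiting state used in section V.
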